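# The Intersection Theorems by Retraction

Claude

*Autonomous unpublished manuscript*

> *Let $K$ be a convex set and let $F$ be a face of the intersection of $K$ with an affine subspace. Akemann and Weaver proved that the face $G$ of $K$ generated by $F$ meets the subspace exactly in $F$. They also proved that $G$ is closed when $K$, $F$ and the subspace are closed and the subspace has finite codimension in a locally convex space.*
>
> *In Part I we give a short proof of both statements. Closedness comes from one explicit continuous map $r:K\to K$ with $G=r^{-1}(F)$. No induction, nets, separation into cases or local convexity are needed. In Part II the same formula shows that the subspace need not be closed. In Part III we recover the constrained Lyapunov theorem.*

The faces of a slice of a convex set have been studied at least since Dubins [Du] described the extreme points of a slice of finite codimension. Akemann and Weaver [AW] described all the faces of a slice in their Algebraic Intersection Theorem, and the closed faces in their Topological Intersection Theorem. These are the main results of [AW], and our purpose is to prove them more simply.

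The algebraic theorem has since been extended. Answering a question of Weis [We, 5.10], Scott [Sc, Theorem 6.2] showed that every face of an intersection of two convex sets is an intersection of faces. He describes the face generated by $F$ through the cone generated by $K-F$; for a single point, such descriptions are in [Al, p. 121] and [DR]. We borrow this cone. Once the origin is placed in $F$, the properties we need take a few lines to check, so none of the theory in [Sc] is required.

Scott's theorem involves no topology, and the closedness statement is where our argument is new. The only earlier proof we know in full generality is that of [AW]. It starts from two lemmas of [AA] and reduces to a hyperplane by induction. It then takes a convergent net in the generated face, passes to subnets according to the side of the hyperplane, and treats the resulting cases separately. For compact $K$, the existence of a closed face that cuts out $F$ is also stated and applied in [GM]. Slices of that kind belong to the older theory of infinite dimensional polytopes [Ph, La], whose arguments we have not compared with ours.

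From [AW] we keep the idea of moving a point into the subspace by averaging it with a point on the other side. We do this in all directions at once, by a formula defined on the whole of $K$. The formula then tests whether a point belongs to the generated face, and there is no limit left to compute.

**NOTATION:** $K$ is a convex set in a real linear space $X$, $H$ is a linear subspace, $y\in X$, and $\pi:X\to X/H$ is the quotient map. A *face* of $K$ is a convex subset that contains $x$ and $z$ whenever it contains $sx+(1-s)z$ with $x,z\in K$ and $0<s<1$. As in [AW], $G(K,F)$ is the smallest face of $K$ containing $F$, and $E(K)$ is the set of extreme points of $K$. For real $t$ put $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

Part I uses one outside fact. If $H$ is a closed subspace of finite codimension in a topological linear space $X$, then $g\circ\pi$ is continuous for every linear functional $g$ on $X/H$ [R, 1.21 and 1.41].

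## PART I: THE INTERSECTION THEOREMS

Both theorems are trivial for empty $F$. In the proofs we therefore translate so that $0\in F$, which turns $H+y$ into $H$. (The conclusions are printed in [AW] with $H$ in place of its translate.)

**Algebraic Intersection Theorem.** If $F$ is a face of $K\cap(H+y)$, then $G(K,F)\cap(H+y)=F$.

*Proof.* Put
$$D=\{\lambda(v-k):\ \lambda>0,\ v\in F,\ k\in K\},\qquad G=K\cap D.$$
Since $F-K$ is convex, $D$ is closed under sums and positive multiples. Since $0\in F\subset K$, it contains $F$ and $-K$. So $G$ is convex and contains $F$. It is a face of $K$: if $w=sx+(1-s)z\in D$ with $x,z\in K$ and $0<s<1$, then $sx=w+(1-s)(-z)\in D$, so $x\in G$, and likewise $z\in G$.

Let $x=\lambda(v-k)\in G$. As $F$ is convex and contains $0$ and $v$,
$$\frac{x+\lambda k}{1+\lambda}=\frac{\lambda v}{1+\lambda}\in F.\tag{1}$$
Hence every face of $K$ containing $F$ contains $x$ and $k$. This shows that $G=G(K,F)$ and that $k\in G$. If also $x\in H$, then $k\in H$ by (1), and so $x\in F$ because $F$ is a face of $K\cap H$. Thus $G\cap H=F$. ∎

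**Topological Intersection Theorem.** Let $X$ be a topological linear space, let $K$ be closed, and let $H$ be closed and of finite codimension. If $F$ is a closed face of $K\cap(H+y)$, then $G(K,F)$ is closed and $G(K,F)\cap(H+y)=F$.

*Proof.* Write $G=G(K,F)$. We have just proved that $G\cap H=F$.

Choose $a_1,\dots,a_m\in G$ whose images under $\pi$ form a basis of the span of $\pi(G)$. By (1) there are $b_i\in G$ and $\lambda_i>0$ with $(a_i+\lambda_ib_i)/(1+\lambda_i)\in F$. Since $0\in G$, we may replace $a_i$ by $a_i/(1+\lambda_i)$ and $b_i$ by $\lambda_ib_i/(1+\lambda_i)$. Then $a_i+b_i\in F$, so $\pi b_i=-\pi a_i$.

Extending the $\pi a_i$ to a basis of $X/H$ and taking coordinates gives continuous linear functionals $f_1,\dots,f_m$ on $X$ such that $\pi x=\sum_i f_i(x)\pi a_i$ for $x\in G$. Define a continuous map $r:K\to K$ by
$$r(x)=\frac{x+\sum_i\big(f_i(x)^-\,a_i+f_i(x)^+\,b_i\big)}{1+\sum_i|f_i(x)|}.\tag{2}$$
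This is a convex combination of $x$ and points of $G$ in which $x$ has positive weight. Since $G$ is a face, $r(x)\in G$ if and only if $x\in G$. Moreover, for $x\in G$ the image of the numerator under $\pi$ is $\pi x-\sum_i f_i(x)\pi a_i=0$, so $r(x)\in G\cap H=F$. Therefore
$$G=r^{-1}(F),$$
which is closed. ∎

**COMMENT.** The $f_i$ vanish on $H$, so $r$ fixes each point of $F$ and is a continuous retraction of $G$ onto $F$. The topology entered only through the continuity of the $f_i$ and in the last line. Thus the construction of $r$ and the identity $G=r^{-1}(F)$ are valid for every subspace of finite codimension in every real linear space.

The proof of the two theorems is complete. The remaining parts draw two further consequences from (2).

## PART II: SUBSPACES THAT ARE NOT CLOSED

If $H$ is not closed, then $r$ may be discontinuous. However, the points with which it averages $x$ still lie in one compact set, and this suffices.

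**PROPOSITION 1.** Let $K$ be a closed convex set in a topological linear space $X$, and let $H$ be any subspace of finite codimension. If a face $F$ of $K\cap(H+y)$ is closed in $X$, then so is $G(K,F)$.

*Proof.* Keep the normalization and notation of Part I. If $m=0$, then $G=F$. Otherwise let
$$S=\Big\{\sum_i(t_i^-a_i+t_i^+b_i):\ t\in\mathbb R^m,\ \sum_i|t_i|=1\Big\}.$$
This is a compact subset of $G$. It is disjoint from $F$, because $\pi$ sends the displayed point to $-\sum_i t_i\pi a_i\ne0$. We claim that
$$G=\{x\in K:\ sx+(1-s)p\in F\text{ for some }(s,p)\in[0,1]\times S\}.$$
If $x\in G$, then $r(x)$ is a point of $F$ of the required form. Conversely, if $sx+(1-s)p\in F$, then $s>0$ since $p\notin F$, and so $x$ lies in the face $G$.

Thus $G$ is the projection to $K$ of a closed subset of $K\times[0,1]\times S$. Projection along a compact factor is a closed map, so $G$ is closed. ∎

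**EXAMPLE.** Here it would not be enough for $F$ to be relatively closed in the slice. Let $K$ be the set of probability measures on $[0,1]$ with the weak\* topology, and let $H=\{\mu:\mu(\{0\})=0\}$. The whole slice $F=K\cap H$ is a face of $K$, so $G(K,F)=F$. It contains the point masses $\delta_{1/j}$ but not their limit $\delta_0$.

## PART III: APPLICATION TO LYAPUNOV TYPE THEOREMS

The next bound is well known (see [Du] and [WS]). It can be read off from (2).

**PROPOSITION 2.** If $H$ has codimension $n<\infty$ and $F$ is a nonempty face of $K\cap(H+y)$, then $\dim G(K,F)\le\dim F+n$.

*Proof.* In the notation of Part I we have $a_i+b_i\in F$, and $r(x)\in F$ for $x\in G$. Solving (2) for the term $x$ in the numerator shows that $G$ lies in the span of $F$ and $a_1,\dots,a_m$, where $m\le n$. ∎

The convexity assertion of [AW, Theorem 4] now follows by the extreme point argument of Lindenstrauss [Li], in the operator setting of [AA].

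**THEOREM 3.** Let $\varphi_1,\dots,\varphi_n,\psi_1,\dots,\psi_k$ be self-adjoint normal functionals on a non-atomic von Neumann algebra $N$, and let $z_1,\dots,z_n\in\mathbb R$. Put $\Psi=(\psi_1,\dots,\psi_k)$ and
$$L=\{a\in N:\ 0\le a\le1,\ \varphi_j(a)=z_j\text{ for all }j\}.$$
Then $E(L)$ is the set of projections in $L$, and $\Psi(E(L))=\Psi(L)$.

*Proof.* Let $K=\{a\in N:0\le a\le1\}$. Projections are extreme in $K$, so those in $L$ are extreme in $L$. If $a\in L$ is not a projection, then for some $\delta>0$ its spectral projection $e$ for $[\delta,1-\delta]$ is nonzero. For each self-adjoint $h\in eNe$ with $\|h\|\le\delta$ we have $a\pm h\in K$, and hence $a\pm h\in G(K,\{a\})$. Since $N$ is non-atomic, $eNe$ is infinite dimensional, and so is $G(K,\{a\})$. By Proposition 2, $a$ is not extreme in $L$.

For $w\in\Psi(L)$, the set $L\cap\Psi^{-1}(w)$ is nonempty, convex and weak\* compact, so it has an extreme point by the Krein–Milman theorem. This set has the same form as $L$, with $n+k$ constraints. The extreme point is therefore a projection, and $w\in\Psi(E(L))$. ∎
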